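\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shH}{\mathscr{H}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\stX}{\mathcal{X}}
\newcommand{\stM}{\mathcal{M}}
\newcommand{\foA}{\mathfrak{A}}
\newcommand{\foG}{\mathfrak{G}}
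\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foY}{\mathfrak{Y}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Liftings of Moret-Bailly families]
{Moret-Bailly families and deformations in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D15, 14K05, 14L15, 14G17}

\begin{abstract}
We show that the Moret-Bailly families of R\"ossler and Schr\"oer over $\PP^n$, $n\geq 2$, do not deform over any local Artin ring in which $p\neq 0$. For the pencils over $\PP^1$, the smallest possible ramification index of a lifting is $p+1$. All pencils of degree $d\leq 4$ lift to characteristic zero, formally for every $p$ and projectively for odd $p$. For $d\geq 5$ the liftable pencils have codimension exactly $d-4$. The proofs use foliations, logarithmic differential forms and Breuil--Kisin modules.
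\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Deformations of compact K\"ahler manifolds with $c_1=0$ are never obstructed. In characteristic $p>0$, obstructions already occur in the arithmetic direction: Hirokado \cite{Hir} and Schr\"oer \cite{Sch} found Calabi--Yau threefolds that have no lifting to characteristic zero. Ekedahl \cite{Ek03} proved that some of these are even \emph{arithmetically rigid}, which means that $p=0$ in the base ring of every infinitesimal deformation. This property excludes liftings to characteristic zero, to the ring $W_2(k)$, and to all ramified variants of the latter. Further examples appear in \cite{AZ}.

R\"ossler and Schr\"oer \cite{RS} obtained non-liftable schemes from a generalization of the pencils of Moret-Bailly \cite{MB}. Let $k$ be an algebraically closed field of characteristic $p>0$, and $A$ a superspecial abelian variety of dimension $n+1$. Forms $Q_0,\ldots,Q_n$ of degree $d\geq 1$ without common zero give a morphism $q:\PP^n\ra\PP^n$ and a subbundle $\O(-d)\subset\Lie(A)\otimes\O_{\PP^n}$. The latter is the Lie algebra of a family $H\subset A\times\PP^n$ of subgroup schemes of order $p$. The smooth projective scheme
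$$
Y=Y_q=(A\times\PP^n)/H
$$
is called a \emph{Moret-Bailly family}. It has $c_1=0$ precisely when $d(p-1)=n+1$.

The main result of \cite{RS}, Theorem 5.1, says that $Y$ has no projective lifting to characteristic zero if $n\geq 2$ and $d(p-1)\leq n+1$. According to loc.\ cit., Theorem 9.1, there is no lifting to $W_2(k)$ if $n\geq 2$ is not congruent to $2$ modulo $4$ and $p$ is large with respect to $n$ and $d$. In Section 9 the authors suggest that such results should hold for all $n$ and $d$. More recently, Cheng \cite{Ch} showed that non-constant families of supersingular abelian varieties over proper curves do not lift to $W_2(k)$ as abelian schemes. This leaves the question for the total space open, because the fibration need not extend to a deformation.

The goal of this paper is to find the exact range of $n$, $d$ and $p$ in which non-liftability holds. Over bases of dimension at least two, it holds in the strongest form:

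\begin{maintheorem}
{\rm (See Thm.\ \ref{rigid}.)}
For $n\geq 2$, and for all $d$ and $p$, every Moret-Bailly family is arithmetically rigid.
\end{maintheorem}

The idea is that a certain foliation of corank one extends to every deformation of $Y$. If $p\neq 0$ in the base ring, its normal sheaf, which is negative, becomes a direct summand of a globally generated sheaf.

For $n=1$ we speak of \emph{Moret-Bailly pencils} of degree $d$. These may deform to mixed characteristic, but only with large ramification:

\begin{maintheorem}
{\rm (See Thms.\ \ref{ramification} and \ref{existence}.)}
If a Moret-Bailly pencil deforms over a local Artin ring $R$, then $p\in\maxid_R^{p+1}$. The exponent is optimal for all $d$ and $p$.
\end{maintheorem}

In particular, no Moret-Bailly family lifts to $W_2(k)$. Theorems A and B hold over arbitrary ground fields, as one sees by passing to a flat local extension $R\subset R'$ with $R'/\maxid_RR'$ algebraically closed.

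The pencils of degree $d$ are parameterized by the open set $U_d\subset\PP^{2d+1}$ of all morphisms $q:\PP^1\ra\PP^1$ of degree $d$. Our third result determines how many of them lift to characteristic zero:

\begin{maintheorem}
{\rm (See Prop.\ \ref{log dimension}, Thms.\ \ref{existence} and \ref{general}.)}
For $d\leq 4$, every Moret-Bailly pencil formally lifts to characteristic zero. For $d\geq 5$, the closure of the set of formally liftable pencils has codimension exactly $d-4$ in $U_d$. If $p\geq 3$, both assertions also hold for projective liftings.
\end{maintheorem}

Thus \emph{the general Moret-Bailly family has no formal lifting to characteristic zero if and only if $n\geq 2$ or $d\geq 5$}, independently of the characteristic. The case $p=3$, $d=1$ shows that the assumption $n\geq 2$, which is made in Section 5 of \cite{RS} but not repeated in its introduction, is necessary. The liftings come from degenerating Fermat curves. For the converse, we attach an orbifold line to each lifting and count parameters. To settle the case $d=5$, we transfer this count to characteristic $p$ with Breuil--Kisin modules. We do not determine the set of liftable pencils itself for $d\geq 5$, and we leave open whether the liftings for $p=2$ can be chosen projective.

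\medskip
The paper is organized as follows: Section \ref{Foliations} contains an obstruction against lifting foliations, which is applied to Moret-Bailly families in Section \ref{Rigidity}. In Section \ref{Weights} we bound the ramification for pencils. Liftings are constructed in Section \ref{Logarithmic}. In Section \ref{Structure} we describe the structure of an arbitrary formal lifting of a pencil, and Section \ref{Non-existence} completes the proof of Theorem C.

%===========================================================
\section{Foliations in mixed characteristic}
\label{Foliations}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $W=W(k)$. Base rings $R$ for deformations are local, with maximal ideal $\maxid$ and residue field $k$.

Let $Y$ be a smooth $k$-scheme, $\shF\subset\Theta_Y$ a subbundle of rank $r$, and $\shN=\Theta_Y/\shF$. We assume that
\begin{equation}
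\label{hom vanishing}
\Hom(\Lambda^2\shF,\shN)=0\quad\text{and}\quad\Hom(F^*\shF,\shN)=0,
\end{equation}
where $F$ is the absolute Frobenius. Then $\shF$ is stable under bracket and $p$-map. The functions annihilated by $\shF$ define a smooth scheme $Y'$, with a morphism $\pi:Y\ra Y'$ of degree $p^r$, see \cite{Ek87}. The differential of $\pi$ turns $\shN$ into a subbundle of $\pi^*\Theta_{Y'}$.

\begin{proposition}
\label{splitting}
Let $\foY$ be a deformation of $Y$ over an Artin ring $R$ with $pR\neq 0$. If $\shF$ extends to a subbundle $\tilde\shF\subset\Theta_{\foY/R}$, then $\shN$ is a direct summand of $\pi^*\Theta_{Y'}$.
\end{proposition}

\proof
After replacing $R$ by $R/p\maxid$ we have $pR\simeq k$. Set $R_0=R/pR$ and $Y_0=\foY\otimes R_0$. Filtering by powers of $\maxid$, we see from \eqref{hom vanishing} that $\tilde\shF$ is stable under the bracket, and that $\tilde\shF|Y_0$ is stable under the $p$-map. Write $d_\shF$ for the exterior derivative along the foliation, and $\shC\subset\O_{Y_0}$ for its kernel.

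Locally, choose functions $x_1,\ldots,x_r$ such that the $d_\shF x_i$ form a basis of $\tilde\shF^\vee$, and let $D_i$ be the dual basis. The $D_i$ commute, and $D_i^p=0$ on $Y_0$. By Taylor expansion, $\O_{Y_0}$ is a free $\shC$-module on the monomials in the $x_i$ with exponents less than $p$. The same holds for $\O_Y$ over $\O_{Y'}$. Hence $\shC\otimes k=\O_{Y'}$. Moreover, the first cohomology sheaf $\shH$ of the complex $(\Lambda^\bullet\shF^\vee,d_\shF)$ is locally a free $\O_{Y'}$-module on the classes of $x_i^{p-1}d_\shF x_i$.

Given a local section $f$ of $\shC$, choose a lift $\tilde f$ to $\O_\foY$. By flatness, $d_\shF\tilde f=p\alpha$ for a unique local section $\alpha$ of $\shF^\vee$. It is closed, and its class $\delta(f)\in\shH$ does not depend on the lift. The map $\delta$ is an $R_0$-linear derivation with values in a sheaf annihilated by $\maxid$. It therefore induces an $\O_{Y'}$-linear map
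$$
\delta:\Omega^1_{Y'}\lra\shH,\qquad \delta(d(x_i^p))=[x_i^{p-1}d_\shF x_i].
$$
Let $\shK\subset\Omega^1_{Y'}$ be the submodule generated by all $d(f^p)$ with $f\in\O_Y$. Locally, we may complete the $x_i$ to coordinates on $Y$ by functions $y_j\in\O_{Y'}$, and then the $x_i^p,y_j$ are coordinates on $Y'$. So $\shK$ is free on the $d(x_i^p)$, and $\pi^*(\Omega^1_{Y'}/\shK)=\shN^\vee$. As $\delta|\shK$ is bijective, $\shK$ is a direct summand.
\qed

\medskip
Dividing by $p$ in this way is familiar from Deligne and Illusie \cite{DI}. Other consequences of the existence of a lifting of a foliation to $W_2(k)$ were found by Mendson and Pereira \cite{MP} and Grabowski \cite{Gr}.

%===========================================================
\section{Arithmetic rigidity}
\label{Rigidity}

Now let $Y=X/H$ be a Moret-Bailly family, where $X=A\times\PP^n$ and $n\geq 1$. Write $\varphi:Y\ra\PP^n$ for the structure morphism, $\epsilon:X\ra Y$ for the quotient map, and $\shE_d$ for the cokernel of $\O(-d)\subset\O^{\oplus n+1}$. By \cite{RS}, Theorem 1.2 and Propositions 2.1 and 3.2, there are natural exact sequences
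\begin{gather}
\label{lie}
0\lra\shE_d\lra\Lie_{Y/\PP^n}\lra\O(-pd)\lra 0,\\
\label{image}
0\lra\shE_d^\vee\lra H^1(A,\O_A)^{(p)}\otimes\O\lra R^1\varphi_*\O_Y\lra(\shE_d^\vee)^{(p)}\lra 0.
\end{gather}
Here $\O(-pd)$ is the image of $\Lie_{Y/\PP^n}$ in $\Lie(A^{(p)})\otimes\O$. The first sequence splits, and $R^1\varphi_*\O_Y=\O(d)\oplus(\shE_d^\vee)^{(p)}$. Moreover, $\omega_Y=\varphi^*\O(d(p-1)-n-1)$, and $Y\ra A^{(p)}$ is the Albanese map (loc.\ cit., Corollary 3.4 and Proposition 4.3).

The relative Frobenius of $X$ factors as $\epsilon$ followed by a morphism $\pi:Y\ra X^{(p)}$ of degree $p^{2n}$. Let $\shF\subset\Theta_Y$ be the kernel of $d\pi$.

\begin{lemma}
\label{foliation}
We have $\shN=\Theta_Y/\shF=\varphi^*\O(-pd)$, and an exact sequence
$$
0\lra\varphi^*\shE_d\lra\shF\lra\varphi^*\Theta_{\PP^n}\lra 0.
$$
If $\shF$ extends to a deformation of $Y$ over an Artin ring $R$, then $pR=0$.
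\end{lemma}

\proof
The map $d\epsilon$ has rank $2n$ everywhere and $d\pi\circ d\epsilon=0$, so $d\pi$ has rank at most one. By \eqref{lie} it maps $\Theta_{Y/\PP^n}$ onto the subbundle $\varphi^*\O(-pd)$, with kernel $\varphi^*\shE_d$. This gives the first assertion, and shows that $\epsilon^*\shF$ is a quotient of the globally generated sheaf $\Theta_X$. Since $H^0(X,\epsilon^*\shN)=0$, condition \eqref{hom vanishing} holds. Comparing degrees, we get $Y'=X^{(p)}$. Thus $\pi^*\Theta_{Y'}$ is globally generated, and $\shN$ is not a direct summand of it. Now apply Proposition \ref{splitting}.
\qed

\begin{theorem}
\label{rigid}
Suppose $n\geq 2$. If $Y$ deforms over an Artin ring $R$, then $pR=0$.
\end{theorem}

\proof
The obstructions against extending $\shF$ lie in $H^1(Y,\shF^\vee\otimes\shN)$. By Lemma \ref{foliation}, it suffices to show $H^1(Y,\varphi^*\shM)=0$ for the two sheaves $\shM$ on the left in the exact sequences
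\begin{gather*}
0\lra\shE_d^\vee(-pd)\lra\O(-pd)^{\oplus n+1}\lra\O(d-pd)\lra 0,\\
0\lra\Omega^1_{\PP^n}(-pd)\lra\O(-pd-1)^{\oplus n+1}\lra\O(-pd)\lra 0.
\end{gather*}
Since $n\geq 2$, the sequences give $H^1(\PP^n,\shM)=0$. The sheaf $R^1\varphi_*\O_Y$ embeds into $\O(d)\oplus\O^{\oplus n+1}$. So $\shM\otimes R^1\varphi_*\O_Y$ embeds into a sum of invertible sheaves of degree at most $d-pd<0$, and has no global sections. The Leray--Serre spectral sequence yields the desired vanishing.
\qed

%===========================================================
\section{Isogenies and weights}
\label{Weights}

From now on we assume $n=1$, so that $\shE_d=\O(d)$. The goal of this section is the following bound:

\begin{theorem}
\label{ramification}
If the Moret-Bailly pencil $Y$ deforms over an Artin ring $R$, then $p\in\maxid^{p+1}$.
\end{theorem}

The proof is given at the end of the section. As in \cite{RS}, Section 7 we use weights, but they now come from an isogeny instead of an automorphism. Write $A=E\times E$ with $E$ supersingular. The action on $\Lie(E)$ gives a surjection $\End(E)\ra\FF_{p^2}$, under which passing to the dual isogeny corresponds to $\xi\mapsto\xi^p$. Choose $\alpha\in\End(E)$ mapping to a generator $\xi$ of $\FF_{p^2}^\times$. It acts on $\Lie(A)$ as a scalar, and thus induces a finite \'etale endomorphism $\alpha:Y\ra Y$ over $\PP^1$ that preserves $\shF$. If the pullback $\alpha^*$ has eigenvalue $\xi^w$ on some vector space, we call $w\in\ZZ/(p^2-1)\ZZ$ a \emph{weight} of this space.

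\begin{lemma}
\label{weights}
The weights of $H^1(Y,\shF^\vee\otimes\shN)$ belong to $\{-p,1-p\}$, and $H^0(Y,\shF^\vee\otimes\shN)=0$. The weights of $H^1(Y,\Theta_Y)$ belong to $\{0,1,-p\}$.
\end{lemma}

\proof
The sheaf $\Theta_Y$ is filtered by the pullbacks of $\O(d)$, $\O(2)$ and $\O(-pd)$, which have weights $-1$, $0$ and $-p$. The group $H^1(A,\O_A)$ has weight $p$. By \eqref{image}, the subsheaf $\O(d)$ of $R^1\varphi_*\O_Y$ has weight $p^2=1$, and the quotient $\O(-pd)$ has weight $p$. So if $\O(t)$ has weight $w$, the contributions to $H^1(Y,\varphi^*\O(t))$ come from
$$
H^1(\O(t)),\qquad H^0(\O(t+d)),\qquad H^0(\O(t-pd)),
$$
with weights $w$, $w+1$ and $w+p$. For $\shF^\vee\otimes\shN$ the pairs $(t,w)$ are $(-2-pd,-p)$ and $(-d-pd,1-p)$, which gives the first assertion. For $\Theta_Y$ we get the weights $0$, $1$ and $-p$. If $p=2$ and $d=1$, there is also a possible contribution of weight $p$ from $H^0(\O(2-pd))$.

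It remains to exclude the latter. In this case the Kodaira--Spencer map
$$
\O(2)\lra\Lie_{Y/\PP^1}\otimes R^1\varphi_*\O_Y=(\O(1)\oplus\O(-2))^{\otimes 2}
$$
is non-zero. Otherwise, local vector fields on $\PP^1$ would lift uniquely to vector fields tangent to the zero section. The bracket with these lifts would define a connection on $\Lie_{Y/\PP^1}$, hence on the summand $\O(1)$, which is impossible. So the map is an isomorphism onto $\O(1)\otimes\O(1)$. The composite map
$$
H^1(\varphi^*\Theta_{\PP^1})\lra H^2(\Theta_{Y/\PP^1})\lra H^0(\Lie_{Y/\PP^1}\otimes\Lambda^2R^1\varphi_*\O_Y)
$$
is the product with the Kodaira--Spencer class. It is therefore non-zero on the class in question, which consequently does not come from $H^1(Y,\Theta_Y)$.
\qed

\medskip
\emph{Proof of Theorem \ref{ramification}.}
Let $R$ be the miniversal deformation ring of $Y$ over $W$, modulo the $(p+1)$-st power of its maximal ideal. We have to show $pR=0$.

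\'Etale coverings deform uniquely, so pullback along $\alpha$ is an endomorphism of the deformation functor. By versality it lifts to a $W$-algebra endomorphism $\sigma$ of $R$. This is bijective on the tangent space, hence an automorphism. The automorphism $\sigma^{p^2-1}$ is unipotent, so its order is a power of $p$. Replacing $\alpha$ and $\sigma$ by their $p^{2i}$-th powers with $i\gg 0$, which does not change $\xi$, we may assume $\sigma^{p^2-1}=1$. Then $R$ is graded by $\ZZ/(p^2-1)\ZZ$. By Lemma \ref{weights}, it is generated over $W$ by homogeneous elements of $\maxid$ with weights $0$, $-1$ and $p$. Let $J$ be the ideal generated by those of non-zero weight.

Since $\sigma$ is the identity on $R/J$, the map $\alpha$ extends to an \'etale endomorphism of the deformation over $R/J$. We now extend $\shF$ to this deformation, through a chain of small extensions. At each step the extension is unique, because $H^0(\shF^\vee\otimes\shN)=0$, and hence invariant under $\alpha$. So the next obstruction in $H^1(\shF^\vee\otimes\shN)$ is fixed by $\alpha^*$, and vanishes by Lemma \ref{weights}. Thus Lemma \ref{foliation} gives $p\in J$.

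As $p$ has weight zero, it is a $W$-linear combination of monomials of weight zero, each involving $t\geq 1$ factors of non-zero weight. Both $-1$ and $p$ are congruent to $-1$ modulo $p+1$. Hence $p+1$ divides $t$, and these monomials lie in $\maxid^{p+1}=0$.
\qed

%===========================================================
\section{Logarithmic pencils}
\label{Logarithmic}

Choose a coordinate $s$ on $\PP^1$, and identify $\Sigma=H^0(\PP^1,\O(d))$ with the space of polynomials of degree at most $d$. Set $N=d+2$ and
$$
\Xi=\{\chi\in\FF_p^N\mid\chi_1+\ldots+\chi_N=0\}.
$$
Given distinct points $s_1,\ldots,s_N$ and a vector $\chi$ with sum zero, we write
\begin{equation}
\label{Qchi}
P=\prod_i(s-s_i),\qquad Q_\chi=P\cdot\sum_i\frac{\chi_i}{s-s_i}.
\end{equation}
The map $\chi\mapsto Q_\chi$ is an isomorphism $\Xi\otimes k\ra\Sigma$. We call $q\in U_d$ \emph{logarithmic} if, for some choice of the $s_i$, the span of $Q_0,Q_1$ is the image of $\Xi'\otimes k$ for a two-dimensional subspace $\Xi'\subset\Xi$. Such $\FF_p$-spaces of logarithmic forms also occur in the lifting problem for $(\ZZ/p\ZZ)^2$-actions on curves, see Pagot \cite{Pa}. Let $L_d\subset U_d$ be the closure of the set of logarithmic morphisms.

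\begin{proposition}
\label{log dimension}
We have $L_d=U_d$ for $d\leq 4$, and $\dim(L_d)=d+5$ for $d\geq 4$.
\end{proposition}

\proof
The scheme $U_d$ is a $\PGL_2$-bundle over the set of base-point-free pencils in the Grassmannian $\Gr=\Gr(2,\Sigma)$, which has dimension $2d-2$. Each $\Xi'$ gives a rational map from the space of the $s_i$ to $\Gr$, so $\dim(L_d)\leq N+3=d+5$. The closure of the image of this map is stable under changes of the coordinate $s$. We describe $\Xi'$ by its residue vectors $\rho_1,\ldots,\rho_N\in\FF_p^2$.

We first explain how to pass from $d$ to $d+1$. Suppose that the general pencil for $\Xi'$ has no base points. Write $\rho_N=\rho'+\rho''$ with independent summands, and replace the point $s_N$, say $s_N=0$, by two points $0,\tau$ with residues $\rho',\rho''$. For $\tau=0$ the new pencil is the old one multiplied by $s$. Near $s=\tau=0$ it is generated by unit multiples of $s-\tau$ and $s$, so it has no base points for general $\tau$. Thus the closure of the new image is irreducible and properly contains a set of pencils with base points, whose dimension is at least that of the old image. So the dimension grows, and it suffices to prove the first assertion.

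For $d=1$ there is nothing to show. For $d=2$, the span of $(1,-1,0,0)$ and $(0,0,1,-1)$ yields the pencil generated by two general quadrics.

Let $p$ be odd. For $d=3$, take the span of $(1,-1,0,0,0)$ and $(0,0,1,1,-2)$. This gives the pencils $\langle P_1,\ell P_2\rangle$, where $P_1$ is a general cubic, $P_2$ is a general quadric, and the linear form $\ell$ depends only on $P_1$. They are dense, since every pencil has a member divisible by $\ell$. For $d=4$, the forms $\dlog((s^2-u)/(s^2-v))$ and $\dlog((s-s_5)/(s-s_6))$ give the general pencil of the shape
$$
\langle s^4+as^2+b,\ s^3+cs^2+es\rangle.
$$
In the standard chart of $\Gr$, this family is defined by the vanishing of two coordinates: the linear term of the first generator and the constant term of the second. The infinitesimal coordinate changes $\partial_s$ and $4s-s^2\partial_s$ move these by $(2a-4e,e)$ and $(4b-2ae,-b)$. The determinant $2a(e^2-b)$ is non-zero, so the image is dense.

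Now let $p=2$. Write $P=P_1P_2P_3$ according to the three possible residues, and $n_i=\deg(P_i)$. Starting from $(n_1,n_2,n_3)=(1,1,1)$, the above procedure gives base-point-free pencils of types $(0,2,2)$, $(1,1,3)$ and $(2,2,2)$. Consider the last two, where $d=3$ and $d=4$. Such a pencil contains $P_1\cdot(P_2P_3)'$, which is $P_1$ times a square, and similarly for the other indices. These members are not squares, so the pencil is separable and has only finitely many non-reduced members. It therefore determines each $P_i$ with $n_i<d$ up to finitely many choices. Hence the images have dimension at least $5-1=4$ and $6$, respectively, and are dense.
\qed

\medskip
In the rest of the paper, a \emph{finite extension of $W$} is the ring of integers in a finite extension of the field of fractions. If $Y$ formally lifts to characteristic zero, it does so over such a ring. Our next goal is:

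\begin{theorem}
\label{existence}
If $q$ is logarithmic, then $Y_q$ formally lifts to $W[p^{1/(p+1)}]$. For every $q\in L_d$ the scheme $Y_q$ formally lifts to characteristic zero, and it lifts projectively if $p\geq 3$.
\end{theorem}

Consider the non-reduced curve $C_q=(A[F]\times\PP^1)/H$ with its $A[F]$-action. Then
$$
Y_q=(A\times C_q)/A[F],
$$
and we lift the two factors separately. Let $R$ be a finite extension of $W$, and let $\lambda\in\maxid$ satisfy $p\in\lambda^p\maxid$. Following \cite{SOS}, we endow
$$
G_\lambda=\Spec R[t]/\big(((1+\lambda t)^p-1)/\lambda^p\big)
$$
with the group law $t+t'+\lambda tt'$. It is finite and flat, with closed fiber $\alpha_p$.

\begin{proposition}
\label{fermat}
If $q$ is logarithmic, the pair $(A[F],C_q)$ lifts to a flat projective curve over $R$ with an action of $G_\lambda^2$.
\end{proposition}

\proof
Lift the $s_i$ to $R$, regard $\ell_i=s-s_i$ as linear forms, and write $\ell_i=\alpha_i\ell_1+\beta_i\ell_2$ for $i\geq 3$. On $\PP^{d+1}_R$ with coordinates $x_1,x_2,z_3,\ldots,z_N$, set $x_i=\alpha_ix_1+\beta_ix_2+\lambda z_i$. The $d$ forms
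$$
(x_i^p-\alpha_i^px_1^p-\beta_i^px_2^p)/\lambda^p\qquad(3\leq i\leq N)
$$
have coefficients in $R$ and reduce to $z_i^p$. So they define a flat curve $Z$. The group scheme $G_\lambda^N$ acts on $Z$ by $x_i\mapsto(1+\lambda t_i)x_i$, that is,
$$
z_i\longmapsto z_i+t_ix_i-\alpha_it_1x_1-\beta_it_2x_2.
$$
The diagonal acts trivially, so we get an action of $\Pi=\Hom(\Xi,G_\lambda)$.

The closed fiber $Z_k$ is the Frobenius kernel of the vector bundle $\O(1)^{\oplus d}$ over $\PP^1$. On it, $\Pi_k$ acts by translations, through a linear map $\Lie(\Pi_k)\otimes\O\ra\O(1)^{\oplus d}$. The kernel at a point $s$ consists of the classes of those $t$ for which the values $t_i\ell_i(s)$ satisfy the same linear relations as the forms $\ell_i$. At most one $\ell_i(s)$ vanishes, and in both cases this kernel is one-dimensional. Generically it is spanned by $(1/(s-s_i))_i$. Hence the map is surjective, and $Z_k=(\Pi_k\times\PP^1)/H_0$, where $\Lie(H_0)=\O(-d)$ is embedded by the forms $Q_\chi$.

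Let $G=\Hom(\Xi',G_\lambda)$. Since the pencil has no base points, $H_0$ injects into $G_k\times\PP^1$. So the kernel of $\Pi\ra G$ acts freely on $Z$. The quotient is a flat curve with $G$-action, and its closed fiber is $(G_k\times\PP^1)/H_0$. The basis $Q_0,Q_1$ of $\Xi'\otimes k$ identifies $G_k$ with $A[F]$, and this closed fiber with $C_q$.
\qed

\medskip
For $p\geq 3$ we fix a polarization of $A$ with kernel $A[F]$, as in \cite{MB}. Write $\beta_0$ for the resulting perfect alternating pairing on $A[F]$.

\begin{lemma}
\label{embedding}
Let $G$ be a finite flat commutative group scheme over $R$ lifting $A[F]$. Then the inclusion $A[F]\subset A$ lifts to an inclusion $G\subset\foA$ into a formal abelian scheme. If $p\geq 3$ and $\beta_0$ lifts to an alternating pairing $\beta$ on $G$, we may choose $\foA$ projectively algebraizable.
\end{lemma}

\proof
Suppose that $G_j\subset A_j$ is already constructed over $R/\maxid^{j+1}$, and let $A_{j+1}$ be any lifting of the abelian scheme. Lift the inclusion as a morphism of schemes. Its failure to be additive is a symmetric cocycle, whose class in $\Ext^1(A[F],\GG_a)\otimes\Lie(A)$ is the obstruction against lifting the homomorphism. Changing $A_{j+1}$ by an element of
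$$
H^1(A,\Theta_A)=\Ext^1(A,\GG_a)\otimes\Lie(A)
$$
changes the obstruction by the restriction of this element. The restriction map $\Ext^1(A,\GG_a)\ra\Ext^1(A[F],\GG_a)$ is injective, because Frobenius vanishes on $H^1(A,\O_A)$. Both groups are two-dimensional. So there is a \emph{unique} lifting $A_{j+1}$ to which the inclusion extends.

For the second assertion, assume inductively that the polarization lifts to $A_j$, with kernel $G_j$ and pairing $\beta$. Then $(A_{j+1}/G_{j+1})^\vee$ is another lifting of $A_j$. It contains the Cartier dual of $G_{j+1}$, which $\beta$ identifies with $G_{j+1}$. This inclusion extends $G_j\subset A_j$ up to sign. By uniqueness the two liftings are isomorphic, so the polarization lifts to $A_{j+1}$, with kernel $G_{j+1}$. The new pairing has the form $\beta((1+f)x,y)$, where $f$ is a self-adjoint endomorphism of $G_{j+1}$ vanishing on $G_j$. As $f^2=0$, it becomes $\beta$ if we compose the inclusion with $1-f/2$. In the limit we obtain a polarized formal abelian scheme, and Grothendieck's Existence Theorem applies.
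\qed

\medskip
\emph{Proof of Theorem \ref{existence}.}
If $(G,C)$ lifts $(A[F],C_q)$ and $\foA$ is as in Lemma \ref{embedding}, the quotient $(\foA\times C)/G$ by the free action is a formal lifting of $Y_q$. It is projective if $\foA$ is. For logarithmic $q$, Proposition \ref{fermat} with $\lambda^{p+1}=p$ gives the first assertion.

For $p\geq 3$ we may also take $\lambda^{2(p-1)}=p$. Then $G_\lambda$ is self-dual, by the classification of Tate and Oort \cite{TO}, so $G_\lambda^2$ carries a perfect alternating pairing. Such pairings on $\alpha_p^2$ are unique up to scalars. After rescaling the identification $G_k=A[F]$, which does not change $q$, our pairing lifts $\beta_0$.

Finally, the pairs $(G,C)$, consisting of a finite flat commutative group scheme and a flat proper curve with an action, form an algebraic stack that is locally of finite type over $W$. The same holds for the triples $(G,\beta,C)$. A $k$-point of such a stack lifts to a finite extension of $W$ if and only if it lies in the closure of the generic fiber. The curves $C_q$ form a family over $U_d$. So the liftability of $(A[F],C_q)$, and that of $(A[F],\beta_0,C_q)$, are closed conditions on $q$.
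\qed

%===========================================================
\section{The structure of formal liftings}
\label{Structure}

The last two sections are devoted to the following result, which completes Theorem C:

\begin{theorem}
\label{general}
Suppose $d\geq 5$. The $q\in U_d$ for which $Y_q$ formally lifts to characteristic zero are contained in a closed set of dimension at most $d+5$.
\end{theorem}

The proof will be finished at the end of Section \ref{Non-existence}. Set $m=d(p-1)-2>0$, so that $\omega_Y=\varphi^*\O(m)$. Let $\foY$ be a formal lifting of $Y=Y_q$ over a finite extension $R$ of $W$, with field of fractions $K$. We freely replace $R$ by finite extensions.

\begin{lemma}
\label{abelian part}
Let $\foG$ be a formal group scheme that is adic and locally of finite type over $R$. Suppose that $A_0=(\foG_k^0)_{\rm red}$ is an abelian variety, and that its torsion points of order prime to $p$ lift to $\foG(R)$. After enlarging $R$, there is a homomorphism $\foA\ra\foG$ from a formal abelian scheme such that $\foA_k\ra A_0$ is an isogeny of $p$-power degree.
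\end{lemma}

\proof
Replace $\foG$ by the largest flat closed formal subscheme of its identity component. This is a subgroup. It still has underlying space $A_0$, by density of the torsion points. Its generic fiber is a rigid group in characteristic zero, hence smooth. By the Reduced Fiber Theorem \cite{BLR}, after enlarging $R$ the normalization $\foG'$ is finite over $\foG$ and has reduced closed fiber. Then $\foG'\times\foG'$ is also normal, so the group law lifts to $\foG'$. The closed fiber is a reduced proper group scheme, so the identity component $\foA$ is a formal abelian scheme. It injects into $\foG$ on $R$-points, and the kernel of $\foG(R)\ra\foG(k)$ has no torsion prime to $p$. This gives the assertion on the degree.
\qed

\begin{proposition}
\label{orbifold}
After enlarging $R$, there are a formal abelian scheme $\foA$, an isogeny $\foA_k\ra A$ of degree $p^{a-1}$ for some $a\geq 1$, and a flat projective curve $C$ over $R$ with an action of $B=\foA[p^a]$, such that:
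\begin{enumerate}
\item $C_k=(B_k\times\PP^1)/H'$, where $H'$ is the preimage of $H$.
\item The stack $\stX=[C/B]$ is smooth over $R$. The action on $C_K$ is generically free, with quotient $\PP^1_K$.
\item The ramification indices $m_1,\ldots,m_r$ at the branch points divide $p^a$, and
\begin{equation}
\label{hurwitz}
m/p^a=-2+\sum_{i=1}^r(1-1/m_i).
\end{equation}
\end{enumerate}
\end{proposition}

\proof
We first apply Lemma \ref{abelian part} to $\Aut_{\foY/R}$. The action of $A$ on $Y$ is faithful, and we claim $A=(\Aut^0_Y)_{\rm red}$. Indeed, an element $g$ of this group acts on the Albanese variety by a translation, which we may assume to be trivial. It is then determined by its action on the canonical model $\PP^1$. The isomorphisms $Y_s\ra Y_{g(s)}$ over $A^{(p)}$ force $H_s=H_{g(s)}$. So $q\circ g=q$, which leaves finitely many possibilities.

Let $\Delta\subset A(k)$ be a finite subgroup of order prime to $p$, and suppose its action lifts to $Y_j=\foY\otimes R/\maxid^{j+1}$. Then it acts on the set of liftings of $Y_j$ to the next level, which is a torsor under $H^1(Y,\Theta_Y)$. The linear part of this action is trivial, as it comes from a linear representation of $A$. So $\Delta$ acts by translations, hence trivially. Thus each element of $\Delta$ lifts to $Y_{j+1}$, and the resulting extension of $\Delta$ by $H^0(Y,\Theta_Y)$ splits. The lemma now gives an action of a formal abelian scheme $\foA$ on $\foY$, where $\foA_k\ra A$ has some degree $p^{a-1}$. We choose such an action with $a$ minimal.

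The lemma also applies to $\Pic_{\foY/R}$, since torsors under $\mu_l$ lift for $l$ prime to $p$. By duality we obtain a morphism $\Psi:\foY\ra\foA'$ to a formal abelian scheme. Its closed fiber is the Albanese map followed by an isogeny of $p$-power degree. By the Rigidity Lemma, $\Psi$ is equivariant for a homomorphism $\foA\ra\foA'$, which is again such an isogeny. After composing with an isogeny and a translation, we may assume that $\foA'=\foA$, that $\Psi_k$ vanishes on the zero section of $\varphi$, and that
$$
\Psi(x\cdot y)=p^\nu x+\Psi(y)
$$
for some $\nu\geq a$. For the moment set $B=\foA[p^\nu]$ and $C=\Psi^{-1}(0)$. Then $\foY=(\foA\times C)/B$, so $C$ is flat and has closed fiber as in (i). The sheaf $\omega_C=\omega_\foY|C$ is ample, hence $C$ is algebraizable.

The stack $\stX=[C/B]$ is proper and flat. Its closed fiber $[\PP^1/H']$ is smooth, with $h^0(\O)=1$. So $\stX$ is smooth with geometrically connected fibers, and $C_K$ is smooth. The closure of the generic stabilizer for $C_K$ acts trivially on $\foY$, so it is trivial by the minimality of $a$.

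Suppose the curve $C_K/B$ has positive genus. The map from $\stX_K$ to its Jacobian extends to a map from the smooth stack $\stX$ to the N\'eron model. This contracts $\stX_k$, because algebraic groups contain no complete rational curves. It thus factors over an affine open set and is constant, a contradiction. So (ii) holds.

If an invertible sheaf on $\stX$ has degree $t$ on $\PP^1=(C_k)_{\rm red}$, it has degree $t|B|/p^a$ on the fibers of $C$. Apply this to the closure $D_i\subset\stX$ of the reduced point over the $i$-th branch point, which we may assume to be rational. We get $t=p^a/m_i$, so $m_i$ divides $p^a$. Likewise $\omega_C$ has degree $m|B|/p^a$, and \eqref{hurwitz} is the Hurwitz formula.

It remains to replace $\nu$ by $a$. The inertia groups lie in $B[p^a]$. So the finite torsor $C/B[p^a]\ra\stX$ comes, over $K$, from an \'etale torsor on $\PP^1_K$. After enlarging $R$ it has a section over $\stX_K$, which extends because $\stX$ is normal. The preimage of this section in $C$ has all the required properties.
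\qed

\medskip
A positive value of the right-hand side of \eqref{hurwitz} is at least $1/42$, so $p^a\leq 42m$ is bounded. Since $m_i\geq p$, the formula also gives $m/p\geq -2+r(p-1)/p$. In other words,
\begin{equation}
\label{bound r}
r\leq d+2,\quad\text{with equality only if $a=1$.}
\end{equation}

\begin{proposition}
\label{few points}
The $q\in U_d$ admitting a lifting with $r\leq d+1$ are contained in a closed set of dimension at most $d+5$.
\end{proposition}

\proof
We may fix $a$. The pair $(B_k,C_k)$ determines $\PP^1=(C_k)_{\rm red}$ and its stabilizer $H'$. It thus determines the kernel $\bigcap_sH'_s$ of the isogeny, and then $H\subset A[p]\times\PP^1$. The automorphisms of $A[p]$ act on $\Lie(A)$ through a finite group, because they commute with the $p^2$-linear bijection $V^{-1}F$ on the cotangent space. So the pair determines $q$ up to finitely many orbits under $\Aut(\PP^1)$. Furthermore, an equivariant automorphism of $C_k$ is determined by its restriction to $\PP^1$, which preserves $q$. Hence there are only finitely many of these.

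The stack of truncated Barsotti--Tate groups of level $a$, height four and dimension two is smooth and of finite type over $W$. Its miniversal deformation spaces have relative dimension four \cite{Il}. Choose a smooth chart $U$ covering the closed fiber, of finite type and relative dimension four over $W$. Consider the stack of flat proper curves over $U$ with an action of the universal group. In its generic fiber, take the locus of smooth curves with generically free action, quotient $\PP^1$ and at most $d+1$ branch points. It has dimension at most $4+(d+1)-3=d+2$. The same bound holds for the closed fiber $\stM$ of its closure.

Now consider the triples consisting of some $q\in U_d$, an isogeny $A'\ra A$ of degree $p^{a-1}$, and a point of $U$ whose group is identified with $A'[p^a]$. Those for which $(A'[p^a]\times\PP^1)/H'$ belongs to $\stM$ form a space $T$ of finite type over $k$. Its image in $U_d$ contains the $q$ in question. Each irreducible component of the closure of this image is dominated by some locally closed $T_0\subset T$ that is quasi-finite over $U_d$. By the first paragraph, the fibers of $T_0\ra\stM$ have dimension at most three. Thus $\dim(T_0)\leq d+5$.
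\qed

%===========================================================
\section{Non-existence of liftings for general pencils}
\label{Non-existence}

We keep the above notation, and treat the remaining case $r=N=d+2$ in \eqref{bound r}. Here the preceding count only gives $d+6$, and we need a closer look. Now $\foA$ lifts $A$, we have $\stX_k=[\PP^1/H]$, and $\stX_K$ is the projective line with $N$ points of order $p$. The divisors $D_i$ have degree one on $\PP^1$. We assume that $R$ contains a primitive $p$-th root of unity $\zeta$, and write $e$ for its ramification index. For a group scheme $G$, the symbol $\omega_G$ denotes the cotangent module at the origin.

Let $\Gamma$ be the formal group over $R$ that pro-represents the deformations of the invertible sheaf $\O_{\stX_k}$ on $\stX$. In characteristic $p$ such a deformation is a character of $H$. So $\Gamma_k$ is the Frobenius kernel of the vector group $\Sigma$ (\cite{RS}, Lemma 2.2), of order $p^{d+1}$. The sheaves $\O_\stX(\sum\chi_iD_i)$ with $\chi\in\Xi$ give $p^{d+1}$ distinct $R$-points. Hence $\Gamma$ is finite and flat, with $\Gamma(R)=\Xi$. Let $\Pi$ be its Cartier dual. It is annihilated by $p$, and $\omega_{\Pi_k}=\Sigma$.

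For finite flat commutative $G$, the $G$-torsors on $\stX$ correspond, up to torsors on $\Spec(R)$, to homomorphisms from the Cartier dual of $G$ to $\Pic_{\stX/R}$ (\cite{Ra}, Proposition 6.2.1, whose proof applies to $\stX$). This has two consequences. First, the torsor $C\ra\stX$ gives a homomorphism
$$
h:\Pi\lra\foA[p].
$$
The induced map from $\Lie(A)^\vee$ to $\Sigma$ sends the given basis to $Q_0,Q_1$. Second, there is a universal $\Pi$-torsor $Z\ra\stX$. Its closed fiber is $(\Pi_k\times\PP^1)/H$, and $\O(-d)\subset\Sigma^\vee\otimes\O$ has cokernel $\O(1)^{\oplus d}$. So, as in Proposition \ref{fermat},
\begin{equation}
\label{closed fiber}
Z_k=\{z_1^p=\ldots=z_d^p=0\}\subset\PP^{d+1},
\end{equation}
with $\Pi_k$ acting by translations.

We now compare $\Pi$ with a group scheme given by universal formulas. Over $\ZZ[\lambda,s_1,\ldots,s_N]$, consider the algebra $\Lambda$ of $N$-tuples with basis $1,b_1,\ldots,b_{N-1}$, where $b_j=(\lambda(s_i-s_1)^j)_i$. This is the ring classically attached to the binary form $\lambda P$, see \cite{Wo}. The group scheme $T=\Lambda^\times/\GG_m$ is smooth, and the $b_j$ form a basis of its Lie algebra. The pairing
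$$
\langle Q,b_j\rangle=\sum_iQ(s_i)(s_i-s_1)^j/P'(s_i)
$$
is integral and perfect: on $Q=(s-s_1)^l$ it is zero for $l+j<N-1$ and one for $l+j=N-1$. It identifies $\omega_T$ with the polynomials of degree at most $d$. Each $\chi\in\ZZ^N$ with sum zero is a character of $T$, and in the notation of \eqref{Qchi} we have
\begin{equation}
\label{dlog}
\dlog(\chi)=\lambda Q_\chi.
\end{equation}
By base-change, elements $\lambda,s_i$ of any ring give a group scheme $T(\lambda,s_i)$.

\begin{proposition}
\label{torus}
For every coordinate $s$ on $\PP^1_k$ whose pole avoids a certain finite set, there are $\lambda,s_i\in R$ and a homomorphism $\Pi\ra T=T(\lambda,s_i)$ such that:
\begin{enumerate}
\item The induced map $\Sigma=\omega_T\otimes k\ra\omega_{\Pi_k}=\Sigma$ is the identity.
\item The quotient of $\omega_T$ by the span of the $\lambda Q_\chi$ is annihilated by $\maxid^{e-1}$.
\item If the $s_i$ are pairwise distinct modulo $\maxid$, then $p\in\lambda^p\maxid$.
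\end{enumerate}
\end{proposition}

\proof
Let $\shL$ be the pullback of $\O_\stX(D_1)$ to $Z$, and $M=H^0(Z,\shL)$. The only effective divisors of degree one on $\stX_K$ are the $D_i$. So $M_K$ is a sum of $N$ lines $Kx_i$, on which $\Pi$ acts by distinct characters, corresponding to the $D_i-D_1$. From \eqref{closed fiber} we get $h^0(\shL|Z_k)=N$. Thus $M\otimes k$ is the space of linear forms on $\PP^{d+1}$.

Let $\Lambda\subset R^N$ be the algebra of those endomorphisms of $M$ that are diagonal with respect to the $x_i$. It is a direct summand of $\End(M)$, and $\Pi$ is flat. Hence the action gives a homomorphism $\Pi\ra T=\Lambda^\times/\GG_m$.

Lift the line $(Z_k)_{\rm red}$ to a line $\ell=\PP^1_R$ in $\PP(M)$, defined by a summand $I\subset M$. The lifts are Zariski dense in the Grassmannian, so we may assume that no two of the $x_i|\ell$ are proportional. Choose the $x_i$ primitive in $M$. Their reductions are $\Pi_k$-invariant, hence non-zero linear forms on $\PP^1$. If the pole of $s$ avoids their zeros, we may therefore assume $x_i|\ell=s-s_i$, with $s_i\in R$. The pairing
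\begin{equation}
\label{normal}
\Lie(T)\times I\lra H^0(\O_\ell(1)),\qquad (t,z)\longmapsto tz|\ell
\end{equation}
gives a map $\Lie(T)\otimes\O_\ell\ra I^\vee\otimes\O_\ell(1)$. On the closed fiber, its composition with $\Lie(\Pi_k)\ra\Lie(T_k)$ is the surjection $\Sigma^\vee\otimes\O\ra\O(1)^{\oplus d}$, which is injective on global sections. So $\Lie(\Pi_k)\ra\Lie(T_k)$ is injective, hence bijective. Our map is thus surjective with kernel $\O_\ell(-d)$. Dually we get an isomorphism $\omega_T\ra H^0(\O_\ell(d))$ satisfying (i).

Over $K$ the kernel is generically spanned by $(1/(s-s_i))_i$. So the isomorphism is given by \eqref{dlog}, for some $\lambda\in K^\times$. This means that $1,b_1,\ldots,b_{N-1}$ is a basis of $\Lambda$. From $b_1^2=\lambda b_2$ we get $\lambda\in R$, and $T=T(\lambda,s_i)$.

Let $e_i\in R^N$ be the idempotents. Some point of $\Pi(R)=\Hom(\Xi,\mu_p(R))$ acts on $M$ by $1+(\zeta-1)e_i$, up to a power of $\zeta$. It reduces to the identity, because $\Pi_k$ is local. Hence $(\zeta-1)e_i\in\maxid\Lambda$, and a fortiori $\maxid^{e-1}R^N\subset\Lambda$. Dualizing gives (ii).

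Now suppose that the $s_i$ are distinct modulo $\maxid$. Then $\Lambda=R+\lambda R^N$, and there are units $\alpha,\beta$ with $w=x_3-\alpha x_1-\beta x_2\in I$. For each $t\in\Lambda$ the form $tw|\ell$ is divisible by $\lambda$. The map $I\ra\Hom(\Lie(T),H^0(\O_\ell(1)))$ from \eqref{normal} is injective modulo $\maxid$, so $w=\lambda z$ with $z\in I$. Since $h^0(\stX_K,\O(pD_1))=2$, some form
$$
(\alpha x_1+\beta x_2+\lambda z)^p-c_1x_1^p-c_2x_2^p
$$
vanishes on $Z$. Expand it with respect to $x_1,x_2$ and a basis $z_1,\ldots,z_d$ of $I$. By \eqref{closed fiber}, a primitive multiple reduces to a combination of the $z_j^p$. The coefficients of the $z_j^p$ are divisible by $\lambda^p$, and that of $x_1^{p-1}x_2$ is $p\alpha^{p-1}\beta$. This proves (iii).
\qed

\medskip
Next, we pass to characteristic $p$. Choose a uniformizer, and use it to write $R/pR=k[u]/(u^e)$. The ring $S=k[u]/(u^{ep})$ is a divided power thickening of $R/pR$, with $\gamma_i(u^e)=0$ for $i\geq p$. We need the following facts on finite flat commutative group schemes $G$ over $R$ that are annihilated by $p$.

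The \emph{Breuil--Kisin module} $\foM=\foM(G)$ is a free $k[[u]]$-module of rank $\log_p|G|$, contravariant and additive in $G$. It comes with maps $F:\foM^{(p)}\ra\foM$ and $V:\foM\ra\foM^{(p)}$, whose compositions are $u^e$. There are natural identifications
$$
\foM^{(p)}\otimes S=\DD(G)(S),\qquad \foM/F\foM^{(p)}=\omega_G,
$$
where $\DD(G)$ is the Dieudonn\'e crystal of $G\otimes R/pR$. The first respects Frobenius, and $V$ induces the canonical map $\omega_G\ra\DD(G)(R/pR)$. Moreover, $\foM^{(p)}\otimes k$ is the Dieudonn\'e module of $G_k$, up to a non-zero scalar factor in $V$. The corresponding statements for $p$-divisible groups hold for all primes by work of Kisin, Kim and Lau, see \cite{KM}, Theorem 2.12 (1.12 in the arXiv version). One obtains the above by writing $G$ as the kernel of an isogeny and taking cokernels.

Recall also that $\DD(G)$ is the sheaf of extensions of $G$ by the crystalline structure sheaf (\cite{BBM}, Chapter 3). Let $\tilde T$ be a smooth commutative group scheme over $S$, with a homomorphism $G\ra\tilde T$ over $R/pR$. An invariant form $w$ on $\tilde T$ defines the connection $d+w$ on the trivial $\GG_a$-extension, and thereby a class $[w]\in\DD(G)(S)$. This class is linear in $w$ and natural in $G$ and $\tilde T$. It lifts the image of $w|G$ under the canonical map.

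Choose $\lambda^\flat,s_i^\flat\in k[[u]]$ with the same classes in $R/pR$ as $\lambda,s_i$, and form the polynomials $Q^\flat_\chi$ with the $s_i^\flat$. We say that $x\in\foM$ is \emph{$V$-fixed} if $Vx=1\otimes x$.

\begin{lemma}
\label{tilt}
There is an identification $\foM(\Pi)=\Sigma\otimes k[[u]]$, lifting $\omega_{\Pi_k}=\Sigma$, under which the elements $\lambda^\flat Q_\chi^\flat$ with $\chi\in\Xi$ are $V$-fixed and span $\foM(\Pi)[1/u]$.
\end{lemma}

\proof
Write $\foM=\foM(\Pi)$, and apply the above to $\tilde T=T(\lambda^\flat,s_i^\flat)\otimes S$. For $0\leq j\leq d$, the class $[s^j]$ lies in $V\foM$ modulo $u^e$. As $u^e=VF$, we get $[s^j]=Vf_j$ modulo $u^{ep}$, for some $f_j\in\foM$ that lifts $s^j|\Pi$. By Proposition \ref{torus} (i), the $f_j$ form a basis. We use it to identify $\foM$ with $\Sigma\otimes k[[u]]$.

Choose a $V$-fixed generator $f$ of $\foM(\mu_p)$. Then $Vf=c[dt/t]$ modulo $u^{ep}$, for some unit $c\in k[[u]]$. Each character $\chi$ restricts to a homomorphism $\Pi\ra\mu_p$, and $\chi^*f\in\foM$ is $V$-fixed. By \eqref{dlog} and naturality, $V(\chi^*f-c\lambda^\flat Q^\flat_\chi)$ is divisible by $u^{ep}$. Applying $F$ gives
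$$
\chi^*f\equiv c\lambda^\flat Q_\chi^\flat\mod u^{e(p-1)}\foM.
$$
Proposition \ref{torus} (ii) only depends on the data modulo $p$. So the span of the $\lambda^\flat Q^\flat_\chi$ contains $u^{e-1}\foM$. Hence the linear map $c\lambda^\flat Q^\flat_\chi\mapsto\chi^*f$ preserves $\foM$, and is the identity modulo $u$. We modify our identification by this automorphism and by the unit $c/c(0)$. It only remains to remove the constant $c(0)$. For this, multiply the identification $\foM^{(p)}\otimes S=\DD(G)(S)$, and with it the one for $\omega_G$, by a common scalar for all $G$. This affects the comparison with Dieudonn\'e modules only by scalar factors in $F$ and $V$, which we allow from now on.
\qed

\medskip
\emph{Proof of Theorem \ref{general}.}
By Proposition \ref{few points}, it suffices to treat the liftings with $r=N$. We first define the closed set. Let $\mathcal V$ be the reduced scheme of all triples $(J,y,(s_i))$, where $J$ is a $2\times 2$-matrix, $y=(y_0,y_1)$ is a non-zero pair of vectors in $\Xi\otimes k$ satisfying
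\begin{equation}
\label{equation}
y=Jy^{(p)}+y^{(p^2)},
\end{equation}
and $s_1,\ldots,s_N$ are distinct scalars. Here $y^{(p)}$ is formed by raising all coordinates to the $p$-th power. For each $J$ the equation has finitely many solutions, so $\dim(\mathcal V)\leq 4+N=d+6$. Consider the morphism
$$
\Phi:\mathcal V\lra\PP^{2d+1},\qquad (J,y,(s_i))\longmapsto(Q_{y_0}:Q_{y_1}).
$$
Choose a compactification $\bar{\mathcal V}$ in which $\mathcal V$ is dense and to which $\Phi$ extends. The image $\mathcal B$ of the boundary is closed, of dimension at most $d+5$. We shall show that $q$ lies in one of finitely many translates of $\mathcal B$ under automorphisms of the target line, and that these translates are independent of the lifting.

Let $O$ be the valuation ring in an algebraic closure $\Omega$ of $k((u))$, with valuation normalized by $v(u)=1$. Over the perfect ring $O$ we regard $F$ and $V$ as semilinear operators. Choose a pair $\eta=(\eta_0,\eta_1)$ in $\foM(\foA[p])\otimes O$ that lifts a basis of $\Lie(A)^\vee$. Since $A$ is superspecial, the kernels and images of $F$ and $V$ on the Dieudonn\'e module of $A[p]$ all coincide. So $\eta,F\eta$ is a basis, and
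$$
V\eta=J_1\eta+J_2F\eta,
$$
where $J_1$ reduces to zero and $J_2\in\GL_2(O)$. By Lang's Theorem and Hensel's Lemma there is some $g\in\GL_2(O)$ with $g^{(1/p)}J_2=g^{(p)}$. Replacing $\eta$ by $g\eta$, we achieve $J_2=1$. The reduction of $\eta$ is then a basis of $\Lie(A)^\vee$ fixed by $V^{-1}F$. Up to a common scalar, it belongs to a finite set of bases that depends only on $A$. It thus suffices to show that the reduction $q'$ of $(h^*\eta_0:h^*\eta_1)$ lies in $\mathcal B$.

By Lemma \ref{tilt}, the $s_i^\flat$ are distinct, and $\chi\mapsto\lambda^\flat Q^\flat_\chi$ identifies $\Xi\otimes\Omega$ with $\foM(\Pi)\otimes\Omega$. Here $Vx=x^{(1/p)}$ and $Fx=u^ex^{(p)}$. Choose $c\in\Omega^\times$ with $c^{1/p}=u^ec^p$, so that $v(c)=-ep/(p^2-1)$. Write
$$
h^*\eta_j=c\lambda^\flat Q^\flat_{y_j},\qquad y_j\in\Xi\otimes\Omega.
$$
The relation $V\eta=J_1\eta+F\eta$ becomes $y^{(1/p)}=c^{1-1/p}J_1y+y^{(p)}$. Its $p$-th power has the form \eqref{equation}. We obtain an $\Omega$-point of $\mathcal V$, whose specialization in $\bar{\mathcal V}$ maps to $q'$.

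Suppose that this specialization lies in $\mathcal V$. Then the $s_i$ are distinct modulo $\maxid$, and the pair $(Q^\flat_{y_0},Q^\flat_{y_1})$ is integral with non-zero reduction. The same holds for $h^*\eta$, so $c\lambda^\flat$ is a unit. Thus $\lambda^\flat$ has valuation $ep/(p^2-1)$. As this is less than $e$, it is also the valuation of $\lambda$. But it exceeds $e/p$, in contradiction to Proposition \ref{torus} (iii). Hence $q'\in\mathcal B$.

This argument required a general coordinate $s$. So it shows that $q\circ\gamma$ belongs to our closed set for all $\gamma$ in a dense open subset of $\Aut(\PP^1)$. The same then holds for $\gamma=1$.
\qed

%===========================================================
\end{document}
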